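\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Mob}{\mathbb{M}(\mathbb{S}^{n+1})}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{An Elementary Classification of\\ M\"obius Homogeneous Hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypersurface of $\Sp^{n+1}$ is M\"obius homogeneous when some group of M\"obius transformations acts transitively on it. Li, Ma, Wang and Wang classified these hypersurfaces. We give a short, self-contained proof of their theorem. It uses a trace argument, two Lie brackets and the existence of a focal point. It needs neither M\"obius invariants nor any earlier classification.
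\end{abstract}

\section{Introduction}

Let $\Mob$ be the \emph{M\"obius group} of $\Sp^{n+1}$, $n\ge1$, which is generated by the inversions in round hyperspheres. A \emph{hypersurface} is an immersion $x:M^n\to\Sp^{n+1}$ of a connected manifold. It is \emph{M\"obius homogeneous} if $x(M^n)=G\cdot p$ for some subgroup $G\subset\Mob$ and some point $p$.

The first examples come from the space forms. Stereographic projection identifies $\Sp^{n+1}$ with $\R^{n+1}\cup\{\infty\}$, and $\Hy^{n+1}$ is conformally a hemisphere or, after a M\"obius transformation, a half-space. In these models every isometry extends to a M\"obius transformation. So an \emph{isometric homogeneous hypersurface} of a space form, by which we mean an orbit of a group of isometries, is M\"obius homogeneous. Groups of similarities give two more families.

\begin{Example}\label{cone}
Let $1\le m\le n-1$, and let $N^m\subset\Sp^{m+1}$ be an orbit of a group $K\subset\textup{O}(m+2)$. The \emph{cone hypersurface} over $N$ is
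$$\{(y,tq)\mid y\in\R^{n-m-1},\ t>0,\ q\in N\}\subset\R^{n-m-1}\times\R^{m+2}.$$
The maps $(y,z)\mapsto(ty+v,tkz)$, with $t>0$, $v\in\R^{n-m-1}$, $k\in K$, act transitively on it.
\end{Example}

\begin{Example}\label{spiral}
Let $c>0$. The \emph{logarithmic spiral cylinder} is
$$\{(e^{(c+i)s},y)\mid s\in\R,\ y\in\R^{n-1}\}\subset\mathbb{C}\times\R^{n-1}=\R^{n+1}.$$
The maps $(z,y)\mapsto(e^{(c+i)s}z,e^{cs}y+v)$, with $s\in\R$, $v\in\R^{n-1}$, act transitively on it.
\end{Example}

Sulanke \cite{s} found the spiral cylinder for $n=2$ and settled that dimension. Later work dealt with other low dimensions \cite{w1,lw}, with two or three distinct principal curvatures \cite{lmw,li}, and with the compact case \cite{jl}. The general result is due to T.~Li, X.~Ma, C.~Wang and P.~Wang.

\begin{Theorem}[\cite{lmww}]\label{main}
Up to a M\"obius transformation, every M\"obius homogeneous hypersurface $x:M^n\to\Sp^{n+1}$ is one of the following:\\
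(1) an isometric homogeneous hypersurface of $\Sp^{n+1}$;\\
(2) an isometric homogeneous hypersurface of $\R^{n+1}$;\\
(3) an isometric homogeneous hypersurface of $\Hy^{n+1}$;\\
(4) the cone hypersurface over an isometric homogeneous hypersurface of $\Sp^{m+1}$, $1\le m<n$;\\
(5) a logarithmic spiral cylinder.
\end{Theorem}

The only earlier proof that we know is the one in \cite{lmww}, to whose arXiv version we refer. It starts from the results of Di Scala and Olmos \cite{do} on connected subgroups of the Lorentz group. A long analysis of the M\"obius structure equations then shows that the M\"obius form vanishes when there are at least three distinct principal curvatures. The list is finally read off from two other classifications, that of Li, Qing and Wang \cite{lqw} for Dupin hypersurfaces with constant M\"obius curvatures, and that of \cite{lmw} for two principal curvatures.

We keep from \cite{lmww} the idea of looking at the group first, but we use none of the ingredients just listed. Instead we ask whether $G$ contains a loxodromic transformation. If it does not, it is conjugate to a group of spherical or Euclidean isometries. If it does, that transformation splits the Lie algebra into constant, linear and quadratic vector fields, and the orbit can be written down. It is a cylinder over a cone whose cross-section $N$ may rotate as it expands. When $\dim N\ge1$, a focal point of $N$ forces the rotation to preserve $N$. When $N$ is a point there is no focal point, and the spiral appears.

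The tools are classical. The alternative for subgroups in Proposition \ref{three} is well known in hyperbolic geometry (see \cite{cg,gr}). The short proof included here combines a rank one limit, which is the linear form of the convergence property of M\"obius groups \cite{gm}, with a use of bounded traces that goes back to Burnside. Splitting a subalgebra of $\so(n+2,1)$ into root spaces is also standard (see for instance \cite{wi}). Screw dilations like those in Lemma \ref{algebra} occur in Alekseevskii's description of transitive similarity groups, for which see \cite{ga}. No result of these papers is assumed.

Section 2 recalls the basic facts about $\Mob$. In Section 3 we state the three results that we need and deduce Theorem \ref{main}. The first two are proved in Sections 4 and 5. This completes the proof when $G$ is a connected Lie subgroup, as it is tacitly taken to be in \cite{lmww}. Section 6 shows that this assumption loses no generality.

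\section{The M\"obius group and its vector fields}

The facts in this paragraph can be found in \cite{ce} or \cite{ra}. Let $\R^{n+3}_1$ be Lorentz space, with scalar product $\langle\,,\rangle$. Two orthogonal null vectors in it are proportional. The sphere $\Sp^{n+1}$ is the space of null lines, and $\Mob$ is the group $\textup{O}^+(n+2,1)$ of Lorentz transformations that preserve the future cone. The stabilizer of a timelike vector is conjugate to the isometry group $\textup{O}(n+2)$ of $\Sp^{n+1}$. If a null vector $a$ represents the point $\infty$ and $Ta=\lambda a$, then $\lambda>0$ and $T$ acts on $\R^{n+1}$ as a similarity
\begin{equation}\label{sim}
u\mapsto\lambda Ru+v,\qquad R\in\textup{O}(n+1),\quad v\in\R^{n+1}.
\end{equation}
A M\"obius transformation is \emph{loxodromic} if it is conjugate to $u\mapsto\lambda Ru$ with $\lambda\ne1$.

We regard the Lie algebra $\fm$ of $\Mob$ as an algebra of vector fields. On $\R^{n+1}$, a vector $v$ stands for a constant field and a matrix $B$ for the linear field $u\mapsto Bu$. The inversion $\iota(u)=u/|u|^2$ interchanges the constant field $-w$ with the quadratic field
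$$Q_w(u)=2(u\cdot w)u-|u|^2w .$$
Counting dimensions, we get
\begin{equation}\label{grading}
\fm=\R^{n+1}\oplus\big(\R I\oplus\so(n+1)\big)\oplus\{Q_w\mid w\in\R^{n+1}\},
\end{equation}
and $\iota$ preserves the middle summand. The bracket with a constant field is a directional derivative. Thus $[v,B]=Bv$ and $[v,Q_w](u)=2(v\cdot w)u+2(u\cdot w)v-2(u\cdot v)w$. In particular,
\begin{equation}\label{brackets}
[w,Q_w]=2|w|^2I,\qquad [v,[v,Q_w]]=4(v\cdot w)v-2|v|^2w .
\end{equation}
Lie subgroups are not assumed to be closed.

\section{The proof of Theorem \ref{main}}

The theorem rests on the next two statements, whose proofs are postponed.

\begin{Proposition}\label{three}
Every subgroup $G\subset\Mob$ satisfies one of the following:\\
(i) $G$ is conjugate to a group of isometries of $\Sp^{n+1}$;\\
(ii) $G$ is conjugate to a group of isometries of $\R^{n+1}$;\\
(iii) $G$ contains a loxodromic transformation.
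\end{Proposition}

\begin{Theorem}\label{key}
Let $G\subset\Mob$ be a connected Lie subgroup that contains a loxodromic transformation. Then every $n$-dimensional orbit $\Sigma$ of $G$ is M\"obius equivalent to a round hypersphere, a hyperplane, an open half of a hyperplane, or one of Examples \ref{cone} and \ref{spiral}.
\end{Theorem}

The third statement concerns only the definition of homogeneity.

\begin{Proposition}\label{lie}
A M\"obius homogeneous hypersurface $x:M^n\to\Sp^{n+1}$ is a local diffeomorphism onto an orbit of a connected Lie subgroup of $\Mob$.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lie}, $x(M^n)$ is an $n$-dimensional orbit of a connected Lie subgroup $G$. Cases (i) and (ii) of Proposition \ref{three} give (1) and (2). In case (iii) we apply Theorem \ref{key}. A hypersphere belongs to (1), a hyperplane to (2), and the two examples are (4) and (5). A half-hyperplane is congruent to $\{u_1=0,\ u_{n+1}>0\}$. In the half-space model $\{u_{n+1}>0\}$ of $\Hy^{n+1}$, this is an orbit of the isometries $u\mapsto tu+v$ with $t>0$ and $v_1=v_{n+1}=0$. So it belongs to (3).
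\end{proof}

\section{Subgroups of the M\"obius group: three cases}

We prove Proposition \ref{three}, viewing $G$ as a group of matrices in $\textup{O}^+(n+2,1)$.

\medskip\noindent\textbf{Case 1: $G$ is bounded.}
Average a future timelike vector over the compact closure of $G$. The result is a timelike vector fixed by $G$, so (i) holds.

\medskip\noindent\textbf{Case 2: $G$ is unbounded, and all eigenvalues of its elements have modulus one.}
Choose $T_k\in G$ with $\|T_k\|\to\infty$ and $T_k/\|T_k\|\to P\neq0$. The Lorentz adjoints satisfy $T_k^*T_k=T_kT_k^*=I$, so $P^*P=PP^*=0$. The scalar product therefore vanishes on the images of $P$ and of $P^*$, and these images are null lines. Hence $Py=\langle y,b\rangle a$ for some nonzero null vectors $a,b$. Since $|\tr|\le n+3$ on $G$, every $T\in G$ satisfies
$$\langle Ta,b\rangle=\tr(TP)=\lim_{k\to\infty}\frac{\tr(TT_k)}{\|T_k\|}=0 .$$
So $Ta\in\R b$, and $T=I$ shows that $\R b=\R a$. Thus $Ta=\lambda a$, where $\lambda$ is positive and of modulus one. Move $\R a$ to $\infty$. Then (\ref{sim}) gives (ii).

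\medskip\noindent\textbf{Case 3: some $T\in G$ has an eigenvalue $\lambda\in\mathbb{C}$ with $|\lambda|\ne1$.}
Let $z$ be an eigenvector, and extend $\langle\,,\rangle$ complex bilinearly. From $\langle z,z\rangle=\lambda^2\langle z,z\rangle$ and $\langle z,\bar z\rangle=|\lambda|^2\langle z,\bar z\rangle$ we see that both products vanish. So the real and imaginary parts of $z$ are null and orthogonal, and $z$ is a complex multiple of a real null vector $a$. Move $\R a$ to $\infty$. Then $T$ has the form (\ref{sim}) with $\lambda\ne1$. As $I-\lambda R$ is invertible, $T$ has a fixed point in $\R^{n+1}$. Taking it as the origin gives (iii). \qed

\section{Proof of Theorem \ref{key}}

We need one lemma on the Lie algebra and one on orbits in spheres.

\begin{Lemma}\label{algebra}
Let $G$ be as in Theorem \ref{key}. After a conjugation, its Lie algebra is
$$\fg=V\oplus\fk\oplus\R(I+A)\oplus\{Q_w\mid w\in V'\},$$
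where $V'\subset V\subset\R^{n+1}$ are subspaces, $\fk\subset\so(n+1)$ is a subalgebra, and $A\in\so(n+1)$ satisfies $[A,\fk]\subset\fk$. Both $A$ and $\fk$ preserve $V$, and $A=0$ if $V'\ne0$.
\end{Lemma}

\begin{proof}
We may assume that $G$ contains $\delta(u)=\lambda Ru$ with $\lambda\neq1$. On fields that are homogeneous of degree $d$ we have $\delta_*=\lambda^{1-d}R_*$, and the eigenvalues of $R_*$ have modulus one because $\textup{O}(n+1)$ is compact. So the eigenvalues of $\delta_*$ on the three summands of (\ref{grading}) have the distinct moduli $\lambda,1,\lambda^{-1}$. The $\delta_*$-invariant subspace $\fg$ splits accordingly:
$$\fg=V\oplus\fh\oplus\{Q_w\mid w\in V'\},\qquad \fh\subset\R I\oplus\so(n+1).$$
If $V\neq0$, the second formula in (\ref{brackets}), with $0\neq v\in V$, gives $V'\subset V$. If $V=0$, we conjugate by $\iota$, which interchanges $V$ and $V'$, and again $V'\subset V$.

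If $V'\neq0$, the first formula in (\ref{brackets}) gives $I\in\fh$, and we set $A=0$. If $V'=0$, then $\fh\not\subset\so(n+1)$, since otherwise the connected group $G$ would consist of Euclidean isometries. So $\fh$ contains some $I+A$ with $A$ skew. In both cases $\fh=\fk\oplus\R(I+A)$, where $\fk=\fh\cap\so(n+1)$ is an ideal of $\fh$. Finally $\fh$ preserves $V$, because $[v,B]=Bv$.
\end{proof}

\begin{Lemma}\label{focal}
Let $K\subset\textup{SO}(m+2)$ be a connected Lie subgroup with Lie algebra $\fk$, and let $N=K\cdot p\subset\Sp^{m+1}$ be an orbit of dimension $m\geq1$. If $A\in\so(m+2)$ and $[A,\fk]\subset\fk$, then $e^{tA}N=N$ for all $t$.
\end{Lemma}

\begin{proof}
Let $L$ be the connected group with Lie algebra $\fk+\R A$. It contains $K$ as a normal subgroup. If $Ap=Bp$ for some $B\in\fk$, then $L=K\exp\big(\R(A-B)\big)$ gives $L\cdot p=N$, and we are done.

Otherwise $L\cdot p$ is open in $\Sp^{m+1}$. Being an orbit of isometries, it contains a ball of one fixed radius about each of its points, so it is the whole sphere. Since $K$ is normal in $L$, all $K$-orbits in the sphere are then congruent to $N$.

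Let $\nu$ be a unit normal of $N\subset\Sp^{m+1}$ at $p$, and let $S$ be the shape operator. As $m\ge1$, $S$ has an eigenvalue $\kappa$. For $B\in\fk$, the vector $e^{tB}\nu$ is a unit normal at $e^{tB}p$, so $B\nu=-S(Bp)$. Hence
$$\fk(\nu+\kappa p)=(\kappa I-S)(T_pN)$$
has dimension less than $m$. The $K$-orbit of the focal point $(\nu+\kappa p)/\sqrt{1+\kappa^2}$ is therefore not congruent to $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take $\fg$ as in Lemma \ref{algebra}, and let $K$ be the connected group with Lie algebra $\fk$. Then $G$ is generated by
\begin{equation}\label{gen}
\tau_v\ \ (v\in V),\qquad K,\qquad e^te^{tA}\ \ (t\in\R),\qquad \iota\tau_w\iota\ \ (w\in V'),
\end{equation}
where $\tau_v(u)=u+v$. Both $K$ and $A$ preserve $W=V^\perp$. Translating a finite point of $\Sigma$ along $V$, we find a point $p\in\Sigma\cap W$.

Suppose that $p=0$. Then $T_p\Sigma=V$, so $\dim V=n$. The maps (\ref{gen}) preserve $V\cup\{\infty\}$, so $V\subset\Sigma\subset V\cup\{\infty\}$. Thus $\Sigma$ is a hyperplane or a round hypersphere.

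Now suppose that $p\ne0$. Dilations preserve $\fg$, so we may assume that $|p|=1$. Put $N=K\cdot p$ and $m=\dim N$. We claim that
\begin{equation}\label{orbit}
\Sigma=\{v+e^te^{tA}q\mid v\in V,\ t\in\R,\ q\in N\}.
\end{equation}
The right side contains $p$ and lies in $\Sigma$, so it suffices to check that the maps (\ref{gen}) preserve it. This is clear for the first three kinds, since $e^{tA}$ normalizes $K$. If $V'\neq0$, then $A=0$ and the right side is the union of the half-spaces $V+\R^+q$, $q\in N$. Each of these is preserved by $\iota$ and by $\tau_w$ for $w\in V'\subset V$. This proves (\ref{orbit}).

Evaluating $\fg$ at $p$, and noting that $Q_w(p)=-w\in V$, we obtain
$$T_p\Sigma=V\oplus\R(p+Ap)\oplus\fk p .$$
The sum is direct because $Ap$ and $\fk p$ lie in $W\cap p^\perp$. So $\dim V=n-m-1$ and $\dim W=m+2$. In other words, $N$ has codimension one in the unit sphere of $W$.

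\medskip\noindent\textbf{Case 1: $m\ge1$.} Lemma \ref{focal}, applied to the restrictions of $K$ and $A$ to $W$, gives $e^{tA}N=N$. So (\ref{orbit}) is the cone hypersurface over $N$.

\medskip\noindent\textbf{Case 2: $m=0$.} Here $N=\{p\}$. Identify the plane $W$ with $\mathbb{C}$ so that $p=1$ and $A|_W$ is multiplication by $i\beta$ with $\beta\ge0$. Then $\Sigma=V+\{e^{(1+i\beta)t}\mid t\in\R\}$. This is a half-hyperplane if $\beta=0$, and the logarithmic spiral cylinder with $c=1/\beta$ if $\beta>0$.
\end{proof}

\begin{Remark}
The only member of family (3) that the proof calls for is the totally geodesic hyperplane. The hyperbolic cylinders $\Hy^k\times\Sp^{n-k}$ appear in family (4), as the cones over small round spheres.
\end{Remark}

\section{From arbitrary subgroups to Lie subgroups}

It remains to prove Proposition \ref{lie}. Let $\Sigma=x(M)$ be an orbit of a subgroup $\Gamma\subset\Mob$. If $x$ is an embedding, the proposition is immediate. The stabilizer of $\Sigma$ is then the common stabilizer of the closed sets $\overline\Sigma$ and $\overline\Sigma\setminus\Sigma$, hence a closed subgroup, and its identity component is transitive on the connected manifold $\Sigma$. The following argument covers all immersions.

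\begin{proof}[Proof of Proposition \ref{lie}]
For $q\in M$ and $X\in\fm$, let $\ell_q(X)$ be the component of $X(x(q))$ along a unit normal of $dx(T_qM)$. The fields tangent to $x$ form a subalgebra $\fg=\bigcap_q\ker\ell_q$. Let $r$ be its codimension and $G$ its connected group. The fields in $\fg$ lift to $M$, so for every neighbourhood $U$ of $q$,
\begin{equation}\label{flow}
\exp(X)\,x(q)\in x(U)\quad\text{for all sufficiently small }X\in\fg.
\end{equation}

\noindent\textbf{Step 1: $\Gamma$ meets only countably many cosets $\phi G$.}
Fix a countable dense set $D\subset M$. Cover $M$ by countably many compact sets $C_j$, each lying in an open set $U_j$ on which $x$ is an embedding. Let $\phi\in\Gamma$. The closed sets $(\phi\circ x)^{-1}(x(C_j))$ cover $M$, so by Baire's theorem the union $\Omega$ of their interiors is dense. Hence $\fg=\bigcap_{q\in D\cap\Omega}\ker\ell_q$. Choose $q_1,\dots,q_r\in D\cap\Omega$ with the $\ell_{q_i}$ linearly independent, and choose $j_i$ so that $\phi\circ x$ maps a neighbourhood of $q_i$ into $x(U_{j_i})$. Put
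$$Z=\{\psi\in\Mob\mid \psi(x(q_i))\in x(U_{j_i}),\ 1\le i\le r\}.$$
In the chart $X\mapsto\phi\exp X$, the set $Z$ is given near $0$ by $r$ equations whose differentials at $0$ are nonzero multiples of the $\ell_{q_i}$. So near $\phi$ it is a submanifold of dimension $\dim\fg$. By (\ref{flow}) it contains $\phi\exp X$ for all small $X\in\fg$. Thus the coset $\phi G$ contains a nonempty open subset of $Z$. There are only countably many possible sets $Z$, each is second countable, and distinct cosets are disjoint. This proves Step 1.

\medskip\noindent\textbf{Step 2: if $L$ is a closed subgroup of the Lie group $G$ containing $\Gamma\cap G$, then $x$ is a local diffeomorphism into one orbit of the identity component $L^0$.}
Let $q\in M$. By Step 1, countably many M\"obius images of $L^0\cdot x(q)$ cover $\Sigma=\Gamma\cdot x(q)$, so $L^0\cdot x(q)$ has dimension at least $n$. Its tangent space at $x(q)$ lies in $dx(T_qM)$, so its dimension is $n$. By (\ref{flow}) and the inverse function theorem, $x$ maps a neighbourhood of $q$ diffeomorphically onto an open subset of this orbit. Since $M$ is connected, only one orbit occurs.

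\medskip
Taking $L=G$ shows that $\Sigma$ is open in an orbit $O$ of $G$. Now take $L=\{\phi\in G\mid\phi(\Sigma)=\Sigma\}$, which is closed in $G$ because it is the stabilizer of the closed subset $O\setminus\Sigma$ of $O$. For $p\in\Sigma$, Step 2 gives $\Sigma\subset L^0\cdot p\subset\Sigma$, as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{ce} T. E. Cecil, {\sl Lie Sphere Geometry}, Springer, New York, 1992.
\bibitem{cg} S. S. Chen, L. Greenberg, {\sl Hyperbolic spaces}, in: Contributions to Analysis, Academic Press, New York, 1974, 49--87.
\bibitem{do} A. J. Di Scala, C. Olmos, {\sl The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001), 199--209.
\bibitem{ga} A. S. Galaev, {\sl Isometry groups of Lobachevskian spaces, similarity transformation groups of Euclidean spaces and Lorentzian holonomy groups}, arXiv:math/0404426.
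\bibitem{gm} F. W. Gehring, G. J. Martin, {\sl Discrete quasiconformal groups I}, Proc. London Math. Soc. (3) 55 (1987), 331--358.
\bibitem{gr} M. Gromov, {\sl Hyperbolic groups}, in: Essays in Group Theory, Springer, New York, 1987, 75--263.
\bibitem{jl} X. Ji, T. Z. Li, {\sl A note on compact M\"obius homogeneous submanifolds in $\Sp^{n+1}$}, Bull. Korean Math. Soc. 56 (2019), 681--689.
\bibitem{li} T. Z. Li, {\sl M\"obius homogeneous hypersurfaces with three distinct principal curvatures in $\Sp^{n+1}$}, Chinese Ann. Math. Ser. B 38 (2017), 1131--1144.
\bibitem{lmw} T. Z. Li, X. Ma, C. P. Wang, {\sl M\"obius homogeneous hypersurfaces with two distinct principal curvatures in $\Sp^{n+1}$}, Ark. Mat. 51 (2013), 315--328.
\bibitem{lmww} T. Z. Li, X. Ma, C. P. Wang, P. Wang, {\sl M\"obius homogeneous hypersurfaces in $\Sp^{n+1}$}, Adv. Math. 448 (2024), 109722; arXiv:2210.04732.
\bibitem{lqw} T. Z. Li, J. Qing, C. P. Wang, {\sl M\"obius curvature, Laguerre curvature and Dupin hypersurface}, Adv. Math. 311 (2017), 249--294.
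\bibitem{lw} T. Z. Li, C. P. Wang, {\sl Classification of M\"obius homogeneous hypersurfaces in a $5$-dimensional sphere}, Houston J. Math. 40 (2014), 1127--1146.
\bibitem{ra} J. G. Ratcliffe, {\sl Foundations of Hyperbolic Manifolds}, 2nd ed., Springer, New York, 2006.
\bibitem{s} R. Sulanke, {\sl M\"obius geometry V: Homogeneous surfaces in the M\"obius space $S^3$}, in: Topics in Differential Geometry (Debrecen, 1984), 1141--1154.
\bibitem{w1} C. P. Wang, {\sl M\"obius geometry for hypersurfaces in $S^4$}, Nagoya Math. J. 139 (1995), 1--20.
\bibitem{wi} D. Witte, {\sl Homogeneous Lorentz manifolds with simple isometry group}, arXiv:math/0007143.
\end{thebibliography}
\end{document}
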